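\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mbc}{\mathbb C}
\newcommand{\mbp}{\mathbb P}
\newcommand{\mbr}{\mathbb R}
\newcommand{\mco}{\mathcal O}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcX}{\mathcal X}
\newcommand{\mcY}{\mathcal Y}
\newcommand{\mcZ}{\mathcal Z}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Hodge numbers of Lee's mirror pairs]
{A short proof of the Hodge number relations for Lee's mirror pairs of
Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N.-H.\ Lee's theorem that certain Calabi--Yau
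threefolds, obtained by smoothing unions of two blown-up toric threefolds,
come in pairs with mirror Hodge numbers. The required ranks are read off from
one exact sequence, which comes from the logarithmic one-forms on an
anticanonical $K3$ surface. We need neither the Picard group of this surface
nor any identity between lattice point counts of polar dual polytopes. The
proof covers all of Lee's 6518 pairs.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{Calabi--Yau threefold} we mean a compact K\"ahler threefold $M$
with $K_M$ trivial and $h^1(\mco_M)=h^2(\mco_M)=0$. Mirror symmetry predicts
pairs $(M,M^\circ)$ of such threefolds for which
\begin{equation}\label{mirror}
h^{1,1}(M)=h^{1,2}(M^\circ),\qquad h^{1,2}(M)=h^{1,1}(M^\circ).
\end{equation}
V.\ Batyrev obtained such pairs as toric hypersurfaces, starting from polar
dual reflexive 4-polytopes (\cite{Ba}).

N.-H.\ Lee gave a construction by smoothing (\cite{Lee}, recently surveyed in
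\cite{Lee26}), guided by ideas of A.\ Tyurin and of Doran--Harder--Thompson
(\cite{Ty, DoHaTh}). A reflexive 3-polytope $\Delta$ gives a smooth toric
threefold with an anticanonical $K3$ surface $S$. Blowing up curves on $S$ in
two ways gives quasi-Fano threefolds $X_\Delta$ and $Y_\Delta$. The unions
$X_\Delta\cup X_\Delta$, $Y_\Delta\cup Y_\Delta$ and
$\mcZ_\Delta=X_\Delta\cup Y_\Delta$ are smoothed to Calabi--Yau threefolds
$\Xi_{X_\Delta}$, $\Xi_{Y_\Delta}$ and $M_{\mcZ_\Delta}$. The main result of
\cite{Lee} (Theorem 5.1 and \S7, in the numbering of the arXiv version) says
that
\[
\text{\emph{the pairs $(\Xi_{X_\Delta},\Xi_{Y_{\Delta^\circ}})$ and
$(M_{\mcZ_\Delta},M_{\mcZ_{\Delta^\circ}})$ satisfy \eqref{mirror} for every
$\Delta$,}}
\]
where $\Delta^\circ$ is the polar dual of $\Delta$.

Lee's proof writes the Hodge numbers as sums over faces. For this it imports
the rank of the toric part of the Picard group of $S$ (\cite{AsGrMo}) and a
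description of the whole Picard group (\cite{Ro}), and it counts the blown-up
curves edge by edge. It then compares the sums by means of a volume formula,
Euler's formula and the identity
$\sum_\theta\operatorname{length}(\theta)\operatorname{length}(\theta^\circ)=24$
over the pairs of dual edges.

In this paper, we replace those steps by the exact sequence
\[
0\to\mbc^3\to\mbc^k\to H^{1,1}(S)\to\mbc^{n^\circ-3}\to\mbc^{p^\circ}\to0.
\]
Here $k$ is the number of irreducible curves in which $S$ meets the toric
boundary, while $n^\circ$ and $p^\circ$ count the integral points on the
boundary of $\Delta^\circ$ and in the interiors of its facets. The left half
of the sequence computes the invariants that depend on $\Delta$. The right
half computes the remaining rank directly in terms of $\Delta^\circ$, so there
are no sums to compare. The number $k$ cancels and is never calculated.
Besides the existence of the smoothings, we use only basic facts about toric
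varieties, blow-ups and $K3$ surfaces.

Our contribution is this derivation; the tools and the ranks themselves are
known. The study of toric hypersurfaces through logarithmic forms goes back to
Danilov--Khovanskii and Batyrev (\cite{DaKh, Ba93}). The ranks in Proposition
\ref{key} occur in the work of M.\ Kobayashi on the monomial-divisor map for
$K3$ surfaces (\S4.3, \cite{Ko}), and F.\ Rohsiepe checked a finer statement
about integral lattices by computer (\cite{Ro}). We neither use nor reprove
that finer statement. Braun--Del Zotto showed, through combinatorial formulas,
that $h^{1,2}$ and the invariant called $\kappa$ below are exchanged for
$K3$-fibered threefolds built from dual tops (\cite{BrDZ}), and we follow them
in working with $\kappa$. A.\ Harder made related lattice point computations
for Landau--Ginzburg models of toric threefolds (\cite{Ha}).

The sections are arranged in the following way.

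Section \ref{prelim} recalls the smoothing construction and puts the Hodge
numbers of a smoothing in a symmetric form.

In Section \ref{k3}, we derive the exact sequence above.

In Section \ref{double}, we prove \eqref{mirror} for
$(\Xi_{X_\Delta},\Xi_{Y_{\Delta^\circ}})$.

Section \ref{mixed} does the same for
$(M_{\mcZ_\Delta},M_{\mcZ_{\Delta^\circ}})$ and for Lee's general mirror pairs
of normal crossing threefolds.

Section \ref{toric} is a remark on the relation with Batyrev's construction.

\section{Preliminaries}\label{prelim}

Singular cohomology is taken with complex coefficients.

\begin{definition}
A \emph{quasi-Fano threefold} is a smooth projective threefold $X$ with
$h^i(\mco_X)=0$ for $i>0$, together with a smooth $K3$ surface
$D\in|-K_X|$. Throughout, we also require the normal bundle $N_{D/X}$ to be
trivial.
\end{definition}

For such a threefold, put
\[
L_X=\im\bigl(H^2(X)\to H^2(D)\bigr),\qquad \kappa_X=h^2(X)-\dim L_X-1.
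\]
The space $L_X$ is spanned by restrictions of divisors, and its dimension is
the number $\alpha_X$ of \cite{Lee}. It lies in $H^{1,1}(D)\simeq\mbc^{20}$,
and all codimensions will be taken in $H^{1,1}(D)$.

Let $\mcX=X_1\cup_DX_2$ be the normal crossing variety obtained by gluing two
quasi-Fano threefolds along a common $D$. A \emph{smoothing} of $\mcX$ is a
nearby smooth fiber in a proper family over a disk with smooth total space and
central fiber $\mcX$. By Kawamata--Namikawa (Theorem 4.2, \cite{KaNa}), if
$\mcX$ is projective, then it has a smoothing that is a Calabi--Yau threefold.
We write $M_\mcX$ for any Calabi--Yau smoothing. The union of two copies of
one threefold $X$ is projective, since the same ample bundle can be used on
both. In this case we write $\Xi_X$ for $M_\mcX$.

The next lemma is a rearrangement of Corollary 8.2 in \cite{Lee10}. We include
a proof.

\begin{lemma}\label{smoothing}
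For $\mcX=X_1\cup_DX_2$,
\begin{align*}
h^{1,1}(M_\mcX)&=1+\kappa_{X_1}+\kappa_{X_2}+\dim(L_{X_1}\cap L_{X_2}),\\
h^{1,2}(M_\mcX)&=1+h^{1,2}(X_1)+h^{1,2}(X_2)+\codim(L_{X_1}+L_{X_2}).
\end{align*}
\end{lemma}

\begin{proof}
Near $D$ the family has the local form $xy=t$. This gives the usual
topological description of $M_\mcX$ (\cite{Ty}): it is the union of the
manifolds $U_i=X_i-D$, overlapping in a punctured tubular neighborhood of $D$.
The overlap is homotopy equivalent to $D\times S^1$. Since
$H^1(X_i)=H^1(D)=0$ and $[D]\neq0$, the Gysin sequence gives $H^1(U_i)=0$ and
$H^2(U_i)=H^2(X_i)/\mbc[D]$. Thus $h^2(U_i)=\kappa_{X_i}+\dim L_{X_i}$, and
the Mayer--Vietoris sequence becomes
\[
0\to\mbc\to H^2(M_\mcX)\to H^2(U_1)\oplus H^2(U_2)\to L_{X_1}+L_{X_2}\to0.
\]
This proves the first formula. The second follows from it and from
$\chi(M_\mcX)=\chi(U_1)+\chi(U_2)$, because
$\chi(M_\mcX)=2h^{1,1}(M_\mcX)-2h^{1,2}(M_\mcX)$ and
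\[
\chi(U_i)=\chi(X_i)-24=2\bigl(h^2(U_i)-h^{1,2}(X_i)-10\bigr).\qedhere
\]
\end{proof}

\section{The anticanonical $K3$ surface $S$}\label{k3}

Let $\Delta\subset\mbr^3$ be a reflexive polytope. This means that $0$ is in
its interior and that both $\Delta$ and
\[
\Delta^\circ=\{m\in\mbr^3\mid m\cdot v\ge-1\text{ for all }v\in\Delta\}
\]
have integral vertices. The origin is then the only interior integral point of
either polytope. We use the following notation.
\begin{itemize}
\item $n$ is the number of integral points of $\partial\Delta$.
\item $p$ is the number of those lying in the relative interior of a facet.
\item $n^\circ$, $p^\circ$ are the same numbers for $\Delta^\circ$.
\item $T$ is the toric threefold of the fan over a maximal coherent
triangulation of $\partial\Delta$. It is smooth and projective (\cite{Ba}),
and is called $X(\Sigma_\Delta)$ in \cite{Lee}.
\item $D_v\subset T$ is the toric divisor of an integral point
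$v\in\partial\Delta$, and $\partial T=\sum_vD_v$.
\item $x_1,x_2,x_3$ are the coordinates on the open torus of $T$.
\end{itemize}
We need three textbook facts (see \cite{CoLiSc}).
\begin{enumerate}
\item[(T1)] $H^2(T)$ is spanned by the $D_v$ and has dimension $n-3$, and
$H^3(T)=0$. The divisor $\partial T$ is anticanonical, and
$\mco_T(\partial T)$ is globally generated, with polytope $\Delta^\circ$.
\item[(T2)] The forms $dx_j/x_j$ trivialize $\Omega^1_T(\log\partial T)$.
\item[(T3)] Let $\mathcal L$ be a globally generated line bundle with polytope
$P$ on a smooth complete toric variety. Then $\mathcal L$ has no higher
cohomology, $h^0(\mathcal L)$ counts the integral points of $P$, and
$h^0(K\otimes\mathcal L)$ counts the interior ones (there are none unless $P$
has full dimension).
\end{enumerate}

Let $S\in|-K_T|$ be a smooth $K3$ surface transversal to all torus orbits. A
generic member has this property (\cite{Ba}). Each $C_v=S\cap D_v$ is a smooth
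curve, possibly empty or disconnected. Write
\[
C=\sum_vC_v=c_1+\cdots+c_k
\]
with $c_i$ irreducible. Then $C$ is a simple normal crossing divisor on $S$,
and $\mco_S(C)\simeq\mco_T(-K_T)|_S\simeq N_{S/T}$.

\begin{lemma}\label{count}$\,$
\begin{enumerate}
\item $h^0(\mco_S(C))=n^\circ$, and $\mco_S(C)$ has no higher cohomology.
\item Exactly $n-p$ of the curves $C_v$ are non-empty.
\item The genera of $c_1,\dots,c_k$ add up to $p^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply (T3) to the first two terms of
\[
0\to\mco_T\to\mco_T(-K_T)\to\mco_S(C)\to0.
\]

The bundle $\mco_{D_v}(C_v)=\mco_T(-K_T)|_{D_v}$ is globally generated. Its
polytope is the face $F_v=\{m\in\Delta^\circ\mid m\cdot v=-1\}$, which is dual
to the smallest face of $\Delta$ containing $v$. So $C_v$ is empty exactly
when $F_v$ is a point, that is, when $v$ is interior to a facet. This is (2).

By $0\to\mco_{D_v}(-C_v)\to\mco_{D_v}\to\mco_{C_v}\to0$ and Serre duality on
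the toric surface $D_v$, we have $h^1(\mco_{C_v})=h^0(K_{D_v}+C_v)$. By (T3),
this counts the integral points in the relative interior of $F_v$ if $F_v$ is
a facet, and it is zero otherwise (Khovanskii's genus formula, \cite{Kh}).
Each facet of $\Delta^\circ$ equals $F_v$ for exactly one $v$, so summing over
$v$ gives (3).
\end{proof}

Let $A\subset H^{1,1}(S)$ be the span of the classes of the $C_v$, and let
$B\supset A$ be the span of the classes of the $c_i$.

\begin{proposition}\label{key}
\[
\dim A=n-p-3,\qquad \dim B=k-3,\qquad \codim B=n^\circ-p^\circ-3.
\]
\end{proposition}

\begin{proof}
Put $\mcE=\Omega^1_S(\log C)$. It lies in the residue sequence and in the
logarithmic conormal sequence:
\begin{gather}
0\to\Omega^1_S\to\mcE\to\textstyle\bigoplus_i\mco_{c_i}\to0,\label{residue}\\
0\to\mco_S(-C)\to\mco_S^{\oplus3}\to\mcE\to0.\label{conormal}
\end{gather}
The first two terms of \eqref{conormal} are $N_{S/T}^\vee$ and, by (T2),
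$\Omega^1_T(\log\partial T)|_S$. It is exact because, by transversality, $S$
and the components of $\partial T$ are locally distinct coordinate
hyperplanes.

Since $H^0(\Omega^1_S)=H^2(\Omega^1_S)=0$, the sequence \eqref{residue} gives
$H^2(\mcE)=0$ and
\[
0\to H^0(\mcE)\to\mbc^k\xrightarrow{\ \delta\ }H^{1,1}(S)\to H^1(\mcE)\to
\textstyle\bigoplus_iH^1(\mco_{c_i})\to0.
\]
Here $\mbc^k$ is the space of formal combinations of the $c_i$, and $\delta$
is the cycle class map up to a non-zero constant.

By Lemma \ref{count}(1) and Serre duality, the only cohomology of $\mco_S(-C)$
is $H^2\simeq\mbc^{n^\circ}$. So \eqref{conormal} shows that the forms
$dx_j/x_j$ are a basis of $H^0(\mcE)$ and that
\[
0\to H^1(\mcE)\to\mbc^{n^\circ}\to\mbc^3\to H^2(\mcE)=0
\]
is exact. With Lemma \ref{count}(3), we arrive at the exact sequence
\[
0\to\mbc^3\to\mbc^k\xrightarrow{\ \delta\ }H^{1,1}(S)\to\mbc^{n^\circ-3}
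\to\mbc^{p^\circ}\to0.
\]
As $B=\im\delta$, both formulas for $B$ follow.

The residue of $dx_j/x_j$ along any component of $C_v$ is the order of $x_j$
along $D_v$. Hence the three-dimensional space $\ker\delta$ lies in the
subspace of $\mbc^k$ spanned by the $C_v$. That subspace has dimension $n-p$
by Lemma \ref{count}(2), and its image is $A$. So $\dim A=n-p-3$.
\end{proof}

\section{The Calabi--Yau threefolds $\Xi_{X_\Delta}$ and
$\Xi_{Y_{\Delta^\circ}}$}\label{double}

The linear system $|C|$ is base point free, so it contains a smooth curve $c$.
This curve is connected because $H^1(\mco_S(-C))=0$. Its genus is
$n^\circ-1$, by Lemma \ref{count}(1) and the adjunction sequence
$0\to\mco_S\to\mco_S(C)\to K_c\to0$. Lee's threefolds are the following.
\begin{itemize}
\item $X_\Delta$ is obtained from $T$ by blowing up $c$.
\item $Y_\Delta$ is obtained from $T$ by blowing up $c_1,\dots,c_k$ one after
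another, in any order. Each center is taken on the current proper transform of
$S$.
\end{itemize}

Blowing up a smooth connected curve $\gamma$ on $S$ raises $h^2$ by one and
$h^{1,2}$ by the genus of $\gamma$. The proper transform of $S$ is
anticanonical and isomorphic to $S$. The exceptional divisor cuts out $\gamma$
on it, and its normal bundle is twisted by $\mco_S(-\gamma)$. Since
$N_{S/T}\simeq\mco_S(C)$, both $X_\Delta$ and $Y_\Delta$ are quasi-Fano
threefolds with $D=S$, and
\[
L_{X_\Delta}=A,\qquad L_{Y_\Delta}=B.
\]

\begin{proposition}\label{table}
\begin{align*}
\kappa_{X_\Delta}&=p,& h^{1,2}(X_\Delta)&=n^\circ-1,&
\dim L_{X_\Delta}&=n-p-3,\\
\kappa_{Y_\Delta}&=n-1,& h^{1,2}(Y_\Delta)&=p^\circ,&
\codim L_{Y_\Delta}&=n^\circ-p^\circ-3.
\end{align*}
\end{proposition}

\begin{proof}
The middle column is the total genus of the centers, and the last column is
contained in Proposition \ref{key}. By (T1) and the same proposition,
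\begin{align*}
\kappa_{X_\Delta}&=(n-3+1)-(n-p-3)-1=p,\\
\kappa_{Y_\Delta}&=(n-3+k)-(k-3)-1=n-1.\qedhere
\end{align*}
\end{proof}

\begin{theorem}[cf.\ Theorem 5.1, \cite{Lee}]\label{main}
For every reflexive 3-polytope $\Delta$ and all choices made in the
construction,
\begin{align*}
h^{1,1}(\Xi_{X_\Delta})&=h^{1,2}(\Xi_{Y_{\Delta^\circ}})=n+p-2,\\
h^{1,2}(\Xi_{X_\Delta})&=h^{1,1}(\Xi_{Y_{\Delta^\circ}})=2n^\circ-n+p+22.
\end{align*}
\end{theorem}

\begin{proof}
Put $X=X_\Delta$ and $Y=Y_{\Delta^\circ}$. Proposition \ref{table}, applied to
$\Delta$ and to $\Delta^\circ$, gives
\begin{gather*}
\kappa_X=p=h^{1,2}(Y),\qquad h^{1,2}(X)=n^\circ-1=\kappa_Y,\\
\dim L_X=n-p-3=\codim L_Y.
\end{gather*}
Hence, by Lemma \ref{smoothing},
\begin{align*}
h^{1,1}(\Xi_X)&=1+2p+(n-p-3)=h^{1,2}(\Xi_Y),\\
h^{1,2}(\Xi_X)&=1+2(n^\circ-1)+20-(n-p-3)=h^{1,1}(\Xi_Y).\qedhere
\end{align*}
\end{proof}

\begin{example}\label{exam}
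Let $\Delta$ be the convex hull of $(1,0,0)$, $(0,1,0)$, $(0,0,1)$ and
$(-4,-4,-3)$. Its other integral boundary points are three points on the edge
joining the last two vertices, and $(-1,-1,-1)$, which is interior to a facet.
The integral points of $\Delta^\circ$ correspond to the $21$ monomials of
degree $12$ in variables of weights $4,4,3,1$. So $(n,p,n^\circ)=(8,1,20)$,
and $\Xi_{X_\Delta}$ has $(h^{1,1},h^{1,2})=(7,55)$, in agreement with Example
5.2 of \cite{Lee}.
\end{example}

\section{Mirror pairs with non-isomorphic components}\label{mixed}

Let $\mcX=X_1\cup_DX_2$ and $\mcY=Y_1\cup_{D'}Y_2$ be unions of quasi-Fano
threefolds with Calabi--Yau smoothings. Lee's notion of a mirror pair
$(\mcX,\mcY)$ (Definitions 6.1 and 7.1, \cite{Lee}) includes the conditions
\begin{equation}\label{cond1}
\kappa_{X_i}=h^{1,2}(Y_i),\qquad\kappa_{Y_i}=h^{1,2}(X_i)\qquad(i=1,2).
\end{equation}
It also asks that the intersection of the two restricted Picard lattices on
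either side be $K3$-mirror to their sum on the other side. The ranks of
$K3$-mirror lattices add up to $20$, so this implies
\begin{equation}\label{cond2}
\begin{aligned}
\dim(L_{X_1}\cap L_{X_2})&=\codim(L_{Y_1}+L_{Y_2}),\\
\dim(L_{Y_1}\cap L_{Y_2})&=\codim(L_{X_1}+L_{X_2}).
\end{aligned}
\end{equation}

\begin{theorem}[cf.\ Theorem 7.2, \cite{Lee}]
If \eqref{cond1} and \eqref{cond2} hold, then $(M_\mcX,M_\mcY)$ satisfies
\eqref{mirror}.
\end{theorem}

\begin{proof}
These conditions exchange the two formulas of Lemma \ref{smoothing} term by
term.
\end{proof}

Now build $X_\Delta$ and $Y_\Delta$ from the same $T$ and $S$, and let
$\mcZ_\Delta=X_\Delta\cup_SY_\Delta$. Following \S7 of \cite{Lee}, we check
that $\mcZ_\Delta$ is projective, and hence smoothable, when the components of
each $C_v$ are blown up consecutively. In that case $Y_\Delta\to T$ is a
composite of blow-ups along the whole curves $C_v$. At each step, a large
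multiple of the pull-back of an ample divisor, minus the exceptional divisor,
is ample. The exceptional divisor restricts to $C_v=D_v|_S$. By induction,
$Y_\Delta$ has an ample divisor $H_Y$ with $H_Y|_S\sim G|_S$ for some divisor
$G$ on $T$. Let $E$ be the exceptional divisor of $\pi:X_\Delta\to T$. Then
$H_X=\pi^*(G-K_T)-E$ is $\pi$-ample, and $H_X|_S\sim G|_S$. After adding the
pull-back of one sufficiently ample divisor of $T$ to both $H_X$ and $H_Y$, we
have ample bundles that agree on $S$. They glue to an ample bundle on
$\mcZ_\Delta$.

The next theorem holds for every order of the blow-ups for which Calabi--Yau
smoothings exist.

\begin{theorem}[cf.\ \S7, \cite{Lee}]\label{mainz}
For every reflexive 3-polytope $\Delta$,
\[
h^{1,1}(M_{\mcZ_\Delta})=2n-3,\qquad h^{1,2}(M_{\mcZ_\Delta})=2n^\circ-3.
\]
In particular, $(M_{\mcZ_\Delta},M_{\mcZ_{\Delta^\circ}})$ satisfies
\eqref{mirror}.
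\end{theorem}

\begin{proof}
Since $L_{X_\Delta}\subset L_{Y_\Delta}$, Lemma \ref{smoothing} and
Proposition \ref{table} give
\begin{align*}
h^{1,1}(M_{\mcZ_\Delta})&=1+p+(n-1)+(n-p-3),\\
h^{1,2}(M_{\mcZ_\Delta})&=1+(n^\circ-1)+p^\circ+(n^\circ-p^\circ-3).\qedhere
\end{align*}
\end{proof}

For the polytope of Example \ref{exam} we get $(13,37)$, as in \cite{Lee}. Up
to equivalence there are $4319$ reflexive 3-polytopes (\cite{KrSk}), of which
$79$ are self-dual. So Theorems \ref{main} and \ref{mainz} account for all
\[
4319+\tfrac12(4319+79)=6518
\]
pairs of \cite{Lee}.

\section{Are they toric hypersurfaces?}\label{toric}

We close with a remark that was not used above. Write $S=\{f=0\}$ and
$c=\{f=g=0\}$, where $f$ and $g$ define smooth anticanonical surfaces in $T$.
Then $X_\Delta$ is the hypersurface $sf+tg=0$ in $T\times\mbp^1$. As noted in
\S2 of \cite{Lee}, $\Xi_{X_\Delta}$ can be realized as the double cover of
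$X_\Delta$ branched along the two fibers $st=0$. This cover is
\[
\{s^2f+t^2g=0\}\subset T\times\mbp^1,
\]
an anticanonical hypersurface. So the threefolds $\Xi_{X_\Delta}$ belong to
Batyrev's families. For $T=\mbp^3$ we obtain a hypersurface of bidegree
$(4,2)$ in $\mbp^3\times\mbp^1$, contrary to the assertion in \S8 of the arXiv
version of \cite{Lee} that this example is not homeomorphic to any of
Batyrev's threefolds. The Hodge number relations are not affected.

\end{document}
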